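# Beyond Dynamic Contention Resolution: A Triple-Logarithmic Barrier and Optimal Competitive Recourse for Matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dynamic contention resolution scheme (DCRS) rounds a moving fractional point to a feasible set that moves comparably little. Feldman, Kehne, Levin, and Sarkar introduced these schemes. They obtained constant recourse for partition matroids and recourse $O(\log r)$ for general matroids of rank $r$. The latter gives $O(\log^2 n)$-competitive recourse for fully dynamic optimization over a matroid on $n$ elements.

We prove that constant recourse is impossible for general matroids. Every constant balance forces recourse $\Omega(\log\log\log r)$, even on linear matroids and even if the whole input is known in advance. In that setting we also prove a matching upper bound.

We then show that dynamic optimization can avoid this loss. For every matroid we give an online algorithm with $O(\log n)$-competitive recourse, which is optimal. It maintains a $(1-\varepsilon)$-approximation for linear objectives and a $(1/2-\varepsilon)$-approximation for monotone submodular ones, and it extends to $p$-matchoids.

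## 1 Introduction

A low-recourse algorithm keeps a good solution to a changing optimization problem while editing that solution rarely. Its recourse is *competitive* if it is within a small factor of the recourse of the best offline solution for the same input.

Bhattacharya, Buchbinder, Levin, and Saranurak [BBLS23] showed how to maintain fractional solutions to packing-covering programs with $O(\log n)$-competitive recourse. Feldman, Kehne, Levin, and Sarkar [FKLS26] supplied a general rounding tool, the DCRS. A scheme with *balance* $c$ and *recourse* $z$ outputs each element with probability at least $c$ times its fractional value, and it moves at most $z$ times as much as the fractional point. Composing the two steps gives $O(z\log n)$-competitive recourse.

For partition matroids, matchings, and knapsacks, [FKLS26] achieve $z=O(1)$. For general matroids they achieve $z=O(1)$ on increasing inputs, but only $z=O(\log r)$ on arbitrary ones. This leaves two questions. Does every matroid have a DCRS with constant balance and constant recourse? And does every matroid admit $O(\log n)$-competitive recourse, as such a scheme would imply? We answer the first question negatively and the second positively.

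### 1.1 Our Results

**Theorem 1.1** (No constant-recourse DCRS, informal version of Theorem 3.1). *For every constant $c>0$, there are linear matroids of rank at most $r$ on which every DCRS with balance $c$ has recourse $\Omega(\log\log\log r)$. This holds even for rounding procedures that know the entire input.*

The triple logarithm is the true cost of rounding a known trajectory.

**Theorem 1.2** (Matching bound with lookahead, informal version of Theorem 4.1). *In a linear matroid of rank $r$, a trajectory known in advance can be rounded with recourse $O_\varepsilon(\log\log\log r)$. The balance is $1-1/e-\varepsilon$ if the output must lie inside an independent sample, and $1-\varepsilon$ otherwise.*

By Theorem 1.1, no improvement in the rounding step can bring the bound $O(z\log n)$ down to $O(\log n)$. We reach $O(\log n)$ by performing the two steps together.

**Theorem 1.3** (Optimal competitive recourse, informal version of Theorem 5.1). *For every $p$-matchoid there is an online algorithm with $O(p\,\varepsilon^{-2}\log(pn))$-competitive recourse. It maintains a $\frac{1-\varepsilon}{p}$-approximation for linear objectives and a $\frac{1-\varepsilon}{p+1}$-approximation for monotone submodular objectives. Both the objective and the available elements may change at every step.*

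### 1.2 Implications

**Optimal recourse.** Any constant approximation requires $\Omega(\log n)$-competitive recourse, already for the uniform matroid of rank one [BNW25, FKLS26]. So the recourse in Theorem 1.3 is optimal for fixed $p$ and $\varepsilon$.

**Better approximations.** Up to $\varepsilon$, our ratios are those of the static greedy algorithm (see [FNW78]). In particular, linear optimization over a matroid becomes almost lossless.

| Constraint | Source | Linear | Monotone submodular | Competitive recourse |
|---|---|---|---|---|
| Matroid | [FKLS26] | $1/4$ | $\approx 0.16$ | $O(\log^2 n)$ |
| | Theorem 5.1 | $1$ | $1/2$ | $O(\log n)$ |
| Matching | [FKLS26] | $\approx 0.40$ | $\approx 0.25$ | $O(\log n)$ |
| | Theorem 5.1 | $1/2$ | $1/3$ | $O(\log n)$ |
| $p$-matchoid | [FKLS26] | $\Theta(1/p)$ | $\Theta(1/p)$ | $O(p^3\log^2 n)$ |
| | Theorem 5.1 | $1/p$ | $1/(p+1)$ | $O(p\log(pn))$ |

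*Table 1: Approximation and recourse, with the dependence on $\varepsilon$ suppressed.*

**What we do not prove.** Theorem 1.2 uses lookahead and a linear representation, so we do not determine the optimal recourse of an online DCRS. For submodular objectives over general matroids, we do not reach the ratio $1-1/e$ that [BNW25] obtain for partition matroids. We analyze recourse only, and our algorithms may evaluate expectations exactly.

### 1.3 Techniques and Outline

Section 3 proves the lower bound. Suppose a few elements are grouped into parallel pairs, and the pairing keeps changing. Then no fixed set of two or more elements stays independent. We simulate this inside one fixed matroid by writing each pairing in its own block of coordinates. At suitable times, all but one of these blocks are shared by so many groups that they contribute little rank. The sharing pattern is built in three steps, each of which costs one exponential.

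Section 4 proves the upper bound with lookahead. It adapts three ideas from recent work on edge orientation: the time hierarchy and batched repairs of Hiken and Wein [HW26], the dense cores of Dhulipala [Dhu26], and the idea of Marques Domingues, Erman, Nguyen, and Solomon [DENS26] of treating depth in the hierarchy as a new time axis. Our cores are subspaces that maximize a supermodular function. We handle overlaps between cores by contracting them in the new instance.

Section 5 gives the online algorithm. Each element has an exponential clock, and we run greedy in the order in which the clocks ring. This is a form of Follow the Perturbed Leader [KV05], and its marginals are the gradient of a convex potential (see [ALST14]). We adjust the clock rates directly and compare against the integral offline solution. Each offline move then costs us the range of the log-rates. The key lemma shows that a little slack in the matroid constraints keeps this range logarithmic.

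### 1.4 Other Related Work

Contention resolution schemes are due to Chekuri, Vondrák, and Zenklusen [CVZ14]. Our analysis of submodular objectives borrows their use of correlation inequalities, as well as Vondrák's clock argument [Von07]. Exponential clocks were used to round hypergraph matchings in [AAZ20]. Movement costs over matroids also appear in [BCNS16, GTW14].

For uniform matroids, exact marginals can be maintained with constant recourse and no memory [CC26]; see also [NRS+25, AHM26]. Theorem 1.1 rules out an extension to all matroids, even with memory and a constant loss in the marginals. Our lower bound cannot use graphic matroids, because graphs of bounded arboricity can be kept decomposed into $O_k(1)$ forests with recourse $O_k(\log^{(k+1)} n)$ for every $k$ [DENS26].

## 2 Preliminaries

**Basic notation.** The polytope of a matroid $M$ on $N$ is
$$P_M=\{x\ge 0: x(S)\le \operatorname{rank}(S)\text{ for all } S\subseteq N\}.$$
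We discard loops. A sequence $x^1,\dots,x^T$ starts from $x^0=0$ and has movement $\operatorname{mov}(x)=\sum_t\|x^t-x^{t-1}\|_1$. Sequences of sets start from $\emptyset$. We write $f(e\mid S)=f(S\cup\{e\})-f(S)$. Iterated logarithms are truncated below at $1$.

**Roundings and DCRSs.** The following notion has no online requirement.

**Definition 2.1.** A *$(c,z)$-rounding* of $x^1,\dots,x^T\in P_M$ is a random sequence of independent sets $I^1,\dots,I^T$ such that $\Pr[e\in I^t]\ge c\,x^t_e$ for all $e$ and $t$, and
$$\sum_t\mathbb E|I^t\triangle I^{t-1}|\le z\operatorname{mov}(x).$$

A $(b,c,z)$-DCRS [FKLS26] receives points $x^t\in bP_M$ online. With each point it receives a set $R^t$ that contains each element $e$ independently with probability $x^t_e$. It outputs independent sets $I^t\subseteq R^t$ with $\Pr[e\in I^t]\ge cx^t_e$, and their expected recourse is at most $z$ times that of the sets $R^t$.

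The *threshold sampler* draws independent uniform $u_e\in(0,1]$ once and sets $R^t=\{e:u_e\le x^t_e\}$. Its expected recourse is $\operatorname{mov}(x)$. Running a DCRS with this sampler on the points $bx^t$ gives the following.

**Observation 2.2.** A $(b,c,z)$-DCRS yields a $(bc,bz)$-rounding of every sequence in $P_M$.

**Standard facts.** We use three known results.

- **(F1)** If $y\in P_M$ and $R$ contains each $e$ independently with probability $y_e$, then $\mathbb E\operatorname{rank}(R)\ge(1-1/e)\|y\|_1$ [Von07, CVZ14].
- **(F2)** For nonnegative nondecreasing functions of independent random variables, the expectation of the product is at least the product of the expectations [Har60].
- **(F3)** In matroid intersection, exchanging along a shortest augmenting path gives a common independent set with one more element [Sch03, Chapter 41].

## 3 No Constant-Recourse DCRS for Matroids

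**Theorem 3.1.** *Let $c\in(0,1]$, and let $r$ be sufficiently large in terms of $c$. There is a real-representable matroid $M$ of rank at most $r$, and a sequence of $\{0,\frac12\}$-valued points in $P_M$, such that every $(c,z)$-rounding of the sequence has*
$$z=\Omega\Big(\frac{c^2}{\log(2/c)}\,\log\log\log r\Big).$$

By Observation 2.2, a $(b,c,z)$-DCRS for all matroids, with constants $b,c>0$, must have $z=\Omega(\log\log\log r)$.

### 3.1 Warm-Up: A Changing Pairing

Let $Q=\{0,\dots,q-1\}$. For an integer $i$ and $a\in Q$, let $\pi_i(a)=\min\{a,\ (i-a)\bmod q\}$. Each fiber of $\pi_i$ has at most two elements. For $S\subseteq Q$, put
$$\nu_i(S)=|S|-|\pi_i(S)|.$$
This is the number of pairs of distinct elements of $S$ whose sum is $i$ modulo $q$.

**Lemma 3.2.** *Let $S_i\subseteq Q$ for $i_0\le i<i_0+q$. Then*
$$\sum_{i=i_0}^{i_0+q-2}|S_i\setminus S_{i+1}|+\sum_{i=i_0}^{i_0+q-1}\nu_i(S_i)\ \ge\ |S_{i_0}|-1 .$$

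*Proof.* Let $K=\bigcap_i S_i$. The first sum is at least $|S_{i_0}|-|K|$. Each pair in $K$ is counted by some $\nu_i$, so the second sum is at least $\binom{|K|}2\ge|K|-1$. ∎

### 3.2 Job Systems

A *job system* with parameter $k$ has a finite ordered set of times, a set of machines, and a set $\mathcal J$ of jobs. Each job $J$ has:

- an interval of times during which it is *alive*;
- $k$ *options*, where option $i$ points to a machine $v_i(J)$ and is *open* at some set of times;
- *critical times* $t_1(J)<\dots<t_k(J)$ within its life.

The system is *feasible* if, at every time, the alive jobs can be assigned to distinct machines through open options.

Let $Z_t$ be the set of machines $v_{i'}(J)$, over all $J$ and $i\ne i'$ such that $t_i(J)=t$ and option $i'$ of $J$ is open at $t$. The *overhead* of the system is
$$\frac{1}{k|\mathcal J|}\sum_t|Z_t|.$$
Small overhead means that at its $i$th critical time, a typical job has little room outside its $i$th option.

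**Proposition 3.3.** *For all integers $k\ge1$ and $\rho\ge2$, there is a feasible job system whose options are always open, with overhead at most $4/(\rho-1)$ and at most $\exp\exp(\rho^{O(k)})$ machines.*

We first give each option its own deadline. We then make the deadlines depend only on the machine, and finally we remove them. In all three steps the times are strings in lexicographic order, where a string precedes its extensions. We write $u_{\le i}$ for the prefix of $u$ of length $i$.

**Lemma 3.4** (Option deadlines). *There is a feasible system with at most $\rho^{k+1}$ times, $\rho^k$ machines, and overhead at most $1/(\rho-1)$, in which each option is open on an initial segment of the times.*

*Proof.* The times are the nonempty strings of length at most $k$ over $\{0,\dots,\rho-1\}$. The machines are the strings of length $k$.

A job is a pair $(u,a)$, where $u$ has length $k$ and $a\in\{1,\dots,\rho-1\}$. It is alive on $[u_{\le1},u]$, and its $i$th critical time is $u_{\le i}$. Its $i$th machine is obtained by adding $a$ modulo $\rho$ to digit $i$ of $u$. Option $i<k$ is open at the times before $u_{\le i+1}$, and option $k$ is always open.

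*Feasibility.* Suppose $(u,a)$ is alive at $t$. Let $i\ge1$ be the length of the longest common prefix of $t$ and $u$. Since $t\le u$, option $i$ is open, and we assign the job to its machine $s$. Then $i$ is the first position at which $s$ and $t$ differ, and $u$ is $s$ with digit $i$ copied from $t$. So $s$ and $t$ determine the job.

*Overhead.* At time $t=u_{\le i}$, the options before $i$ are closed, and the later options point to machines with prefix $t$. Hence $|Z_t|\le\rho^{k-i}$ and $\sum_t|Z_t|\le k\rho^k$. There are $(\rho-1)\rho^k$ jobs. ∎

**Lemma 3.5** (Machine deadlines). *There is a feasible system with at most $\exp(\rho^{O(k)})$ times and machines, and overhead at most $3/(\rho-1)$, with the following property. Each machine has a deadline among the times, and an option is open exactly up to and including the deadline of its machine.*

*Proof.* Take the system of Lemma 3.4 and number its times $1,\dots,D$. Each option is open exactly at the times $\sigma<d$, for some $d\in\{1,\dots,D+1\}$ that depends on the option.

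The new times are the nonempty strings of length at most $D$ over $\{0,\dots,D\}$. The new machines are pairs $(v,b')$ with $b'\in\{0,\dots,D\}^D$, and $(v,b')$ has deadline $b'$.

The new jobs are pairs $(J,b)$ with $b\in\{1,\dots,D\}^D$. If $J$ is alive on $[\alpha,\omega]$, then $(J,b)$ is alive on $[b_{\le\alpha},b_{\le\omega}]$, and its critical times are $b_{\le t_i(J)}$. An option of $J$ with machine $v$ and parameter $d$ now points to $(v,b')$, where $b'$ is $b$ with digit $d$ decreased by one. If $d=D+1$, then $b'=b$.

*Feasibility.* For $t\le b$, let $\sigma(t,b)$ be the least $\sigma$ with $t\le b_{\le\sigma}$. If $(J,b)$ is alive at $t$, then $J$ is alive at $\sigma=\sigma(t,b)$. Use the option that the old assignment at time $\sigma$ gives to $J$. It has $d>\sigma$, so $b'_{\le\sigma}=b_{\le\sigma}$. Therefore $t\le b'$, the option is open, and $\sigma(t,b')=\sigma$. Thus $t$ and $(v,b')$ determine $\sigma$, then $J$ and its option, and then $b$.

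*Overhead.* A critical time is a string $t=b_{\le\sigma}$ over $\{1,\dots,D\}$. An option with $d\le\sigma$ has $b'<t$ and is closed. So each machine of $Z_t$ has the form $(v,b')$ with $v\in Z_\sigma$ and $b'$ extending $t$. Hence
$$\sum_t|Z_t|\le\sum_\sigma|Z_\sigma|\,D^\sigma(D+1)^{D-\sigma}\le 3D^D\sum_\sigma|Z_\sigma|.$$
The number of jobs has grown by the factor $D^D$, so the overhead at most triples. The size bounds follow from $D\le\rho^{k+1}$. ∎

*Proof of Proposition 3.3.* Take the system of Lemma 3.5, with $D$ times and $m$ machines. Reverse the order of the times and of the options, which preserves feasibility and overhead. Number the times $1,\dots,D$. The options pointing to $v$ are now open exactly at the times $\sigma\ge d(v)$, for some $d(v)\in[D]$.

Let $B=\rho mD$. The new times are the nonempty strings of length at most $D$ over $[B]$. The new jobs are pairs $(J,b)$ with $b\in[B]^D$, and their lives and critical times are defined as in Lemma 3.5. An option that pointed to $v$ now points to the machine
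$$(v,\ b\text{ with digit }d(v)\text{ erased}).$$
All options are always open. There are at most $mB^D\le\exp\exp(\rho^{O(k)})$ machines.

*Feasibility.* If $(J,b)$ is alive at $t$, let $\sigma$ be the length of the longest common prefix of $t$ and $b$. Then $J$ is alive at $\sigma$, and we use the old assignment at that time. Its machine $v$ has $d(v)\le\sigma$, so the erased digit can be read from $t$. Thus $t$ and the new machine determine $b$, then $\sigma$, and then $J$.

*Overhead.* Let $t$ have length $\sigma$. The set $Z_t$ contains at most $B^{D-\sigma}$ copies of each $v\in Z_\sigma$. It contains at most $B^{D-\sigma-1}$ copies of each $v$ with $d(v)>\sigma$, and nothing else. Hence
$$\sum_t|Z_t|\le B^D\Big(\sum_\sigma|Z_\sigma|+\frac{mD}{B}\Big).$$
The number of jobs has grown by the factor $B^D$, so the overhead grows by at most $1/\rho$. ∎

### 3.3 The Matroid and the Parameters

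*Proof of Theorem 3.1.* Set $q=\lceil4/c\rceil$ and $\rho=8q^2+1$, and let $k$ be a multiple of $q$. Take the system of Proposition 3.3. Its overhead is at most $1/(2q^2)$.

Give each machine $v$ its own $q$ coordinates, with unit vectors $\mathbf e_{v,a}$ for $a\in Q$. Choose algebraically independent reals $\gamma_{J,i}$. The ground set is $\mathcal J\times Q$, and the element $(J,a)$ is represented by
$$\sum_{i=1}^k\gamma_{J,i}\,\mathbf e_{v_i(J),\,\pi_i(a)} .$$
Let $x^t$ be $1/2$ on the elements of jobs alive at $t$, and $0$ elsewhere. Then $\operatorname{mov}(x)\le q|\mathcal J|$.

*The points lie in $P_M$.* Fix a time and a feasible assignment, in which job $J$ uses option $i(J)$. The map $(J,a)\mapsto(v_{i(J)}(J),\pi_{i(J)}(a))$ is at most two-to-one on the elements of alive jobs. Split these elements into two sets on which it is injective.

For either set, consider the square submatrix whose rows are given by this map. It becomes the identity if we substitute $1$ for each $\gamma_{J,i(J)}$ and $0$ for the other variables. Its determinant is therefore a nonzero integer polynomial in the $\gamma_{J,i}$. So both sets are independent, and $x^t$ is the average of their indicator vectors.

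*Every rounding moves.* Fix a $(c,z)$-rounding and let $S_{J,i}=\{a:(J,a)\in I^{t_i(J)}\}$. Consider the elements of $I^t$ that belong to jobs critical at $t$. They are supported on the $q|Z_t|$ coordinates of $Z_t$, together with at most $|\pi_i(S_{J,i})|$ further coordinates for each such job. They are linearly independent, so
$$\sum_{(J,i):\,t_i(J)=t}\nu_i(S_{J,i})\le q|Z_t| .$$
Summing over $t$ gives $\sum_{J,i}\nu_i(S_{J,i})\le k|\mathcal J|/(2q)$.

Split the indices of each job into $k/q$ blocks of $q$ consecutive indices, and apply Lemma 3.2 to each block. We have $\mathbb E|S_{J,i}|\ge cq/2\ge2$. Different blocks count different removals from the output. The expected number of removals is therefore at least
$$\frac{k|\mathcal J|}{q}-\frac{k|\mathcal J|}{2q}=\frac{k|\mathcal J|}{2q}.$$
It follows that $z\ge k/(2q^2)$.

The rank is at most $q\exp\exp(\rho^{O(k)})$. For large $r$ we can therefore take $k=\Omega(\log\log\log r/\log\rho)$. ∎

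## 4 A Matching Upper Bound with Lookahead

**Theorem 4.1.** *Let $M$ be a matroid of rank $r$ that is representable over some field, and let $\varepsilon\in(0,\frac12)$. For some $z=O(\varepsilon^{-3}\log\log\log(r/\varepsilon))$, every sequence of rational points in $P_M$ has:*

1. *a $(1-\varepsilon,z)$-rounding;*
2. *a $(1-1/e-\varepsilon,z)$-rounding with $I^t\subseteq R^t$ for all $t$, where $R^t$ comes from the threshold sampler.*

### 4.1 Dynamic Transversals

Assume $\varepsilon\le1/3$. An *instance* consists of a finite-dimensional vector space $V$, times $1,\dots,T$, *blocked* subspaces $C_1,\dots,C_T$, and a set of items. Each item is alive on an interval of times and has a finite list of *options* in $V$.

Let $C$ be a subspace and $S$ a set of items. A *transversal* of $S$ modulo $C$ chooses one option per item, so that the choices are linearly independent in $V/C$. The set $S$ is *$\kappa$-spread* modulo $C$ if the options of every $S'\subseteq S$ span at least $\kappa|S'|$ dimensions in $V/C$.

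An instance is $\kappa$-spread if, for each $t$, the items alive at $t$ are $\kappa$-spread modulo $C_t$. A *solution* gives a transversal of these items modulo $C_t$ for each $t$. Its *cost* is the number of times an item changes its choice. With $C_0=0$, the *size* of the instance is
$$m=\#\text{items}+\sum_t\dim\big(C_t/(C_t\cap C_{t-1})\big).$$

The next lemma is a linear-algebraic form of the batched repair in [HW26].

**Lemma 4.2.** *Let $S$ be $(1+\varepsilon)$-spread modulo $C$, and let $K\ge2$. A transversal of all but $D$ items of $S$ can be turned into a transversal of $S$ with $O(\varepsilon^{-1}(D\log K+|S|/K))$ changes.*

*Proof.* Work in $V/C$. Let $X_0$ be the set of unassigned items, and let $j=|X_0|\ge1$. Suppose all options of $X_i$ lie in the span of the current choices. Expand these options in terms of the choices, and obtain $X_{i+1}$ by adding to $X_i$ every item whose choice is used. The choices of $X_{i+1}$ span the options of $X_i$, so $|X_{i+1}|\ge(1+\varepsilon)|X_i|$.

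Hence some $X_i$ with $i\le\log_{1+\varepsilon}(|S|/j)$ has an option outside the span. This gives an augmenting path through at most $i$ assigned items, for the intersection of the linear matroid with the constraint of one option per item. By (F3), we can assign one more item with at most $i$ changes.

Summing over $j\le D$ gives at most $D\log_{1+\varepsilon}(e|S|/D)$ changes. Finally, $\ln(e|S|/D)\le\ln K+|S|/(KD)$. ∎

### 4.2 Cores, Shells, and Pieces

Fix a $\kappa$-spread instance with $1+2\varepsilon\le\kappa\le2$, and let $\kappa'=\kappa-\varepsilon$. Add empty times so that $T$ is a power of two. The dyadic intervals form a binary tree. We write $W'$ and $W''$ for the left and right children of a node $W$.

An item *meets* $W$ if it is alive at some time in $W$. It *lies in* a subspace $U$ if all its options do. Define
$$g_W(U)=\kappa'\cdot\#\{\text{items that meet }W\text{ and lie in }U\}-\dim U .$$
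This function is supermodular on the lattice of subspaces. So it has a unique largest maximizer among the subspaces that contain $\sum_{t\in W}C_t$. We call this maximizer the *core* $U_W$.

For an internal node $W$, let $t$ be the last time of $W'$. Put
$$X_W=U_{W'}\cap U_{W''},\qquad d_W=\dim\big(X_W/(C_t\cap C_{t+1})\big).$$
Let $b_W$ be the number of items that meet both children and lie in $X_W$.

**Lemma 4.3.**

1. *The items that meet $W$ and do not lie in $U_W$ are $\kappa'$-spread modulo $U_W$.*
2. *If $Y\subseteq W$, then $U_Y\subseteq U_W$. At a leaf, $U_{\{t\}}=C_t$.*
3. *We have $b_W\le d_W$ and $\sum_Wd_W\le4m/\varepsilon$.*

*Proof.* (1) Otherwise, adding the options of a violating set to $U_W$ would increase $g_W$.

(2) Consider the items that meet $Y$ and lie in $U_Y$ but not in $U_W$. Counting them gives
$$g_W(U_W+U_Y)-g_W(U_W)\ \ge\ g_Y(U_Y)-g_Y(U_Y\cap U_W)\ \ge\ 0 .$$
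So $U_Y\subseteq U_W$ by maximality. At a leaf, at most $\dim(U/C_t)/\kappa$ alive items lie in a subspace $U\supseteq C_t$. Since $\kappa'<\kappa$, the only maximizer is $C_t$.

(3) The items counted by $b_W$ are alive at $t$, so $\kappa b_W\le d_W$. Define
$$h(W)=g_W(U_W)+\sum_{s\in W}\dim C_s-\sum_{s,s+1\in W}\dim(C_s\cap C_{s+1}).$$
This is $0$ at the leaves and at most $2m$ at the root. Evaluating $g_W$ at $U_{W'}+U_{W''}$ gives
$$h(W)-h(W')-h(W'')\ \ge\ d_W-\kappa'b_W\ \ge\ \varepsilon d_W/2 .$$
Sum over all internal nodes. ∎

The *shell* $\Sigma(Y)$ consists of the items that meet $Y$, do not lie in $U_Y$, and lie in the core of the parent of $Y$. The last condition is dropped at the root.

An item alive at $t$ belongs to exactly one shell on the path from the root to $\{t\}$, and the cores on this path decrease to $C_t$. Consequently, **choosing a transversal of each $\Sigma(Y)$ modulo $U_Y$ gives a solution.** The root shell has a transversal by Lemmas 4.2 and 4.3, and its items never change their choices. We ignore them from now on.

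List the shell nodes of an item in time order. They are consecutive intervals. If one of them is a left child $W'$, then the next one, if it exists, lies inside $W''$ and starts where $W''$ starts. So the next node is either $W''$ or another left child.

Cut the list into maximal runs of left children and maximal runs of right children. Then separate the last node of each left run and the first node of each right run. We call the resulting parts left and right *pieces*.

**Lemma 4.4.** *There are $O(m/\varepsilon)$ pieces.*

*Proof.* Fix an item. The nodes that it meets and in whose cores it lies form a subtree containing the root. A left run can be followed by a right run only at a leaf of this subtree. The number of leaves is one more than the number of nodes with two children in the subtree. At each such node $W$, the item is counted by $b_W$. Now apply Lemma 4.3(3). ∎

It remains to bound the changes inside pieces. Left and right pieces use different shells and are symmetric under time reversal, so we treat only left pieces.

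The parents of the nodes of a left piece form a decreasing chain. We call its largest member the *top* of the piece and its smallest member the *bottom*. Let $\Lambda(W)$ be the set of left pieces with $\text{bottom}\subseteq W\subsetneq\text{top}$. We identify an item in a shell with its piece there. The description of consecutive shell nodes gives the following facts.

- **(P1)** The pieces in $\Lambda(W)$ belong to distinct items. These items lie in $U_W$ and are alive at the first time of $W$.
- **(P2)** $\Sigma(W')$ consists of $\Lambda(W'')$ and the pieces with bottom $W$.
- **(P3)** The pieces with $\text{bottom}\subseteq W\subseteq\text{top}$ form the disjoint union $\Lambda(W')\cup\Sigma(W')$.
- **(P4)** If a piece has at least two nodes and bottom $W$, then its item lies in $U_{W''}$.

Fact (P4) holds because such a piece is followed by another left child.

### 4.3 Recourse

**Proposition 4.5.** *A $(1+2\varepsilon)$-spread instance has a solution of cost $O(\varepsilon^{-2}m\log\log T)$.*

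*Proof.* We work upward in the tree. Along with the shell transversals, we build a transversal of each $\Lambda(W)$ modulo $C_{s-1}\cap C_s$, where $s$ is the first time of $W$. At the leaves, $\Lambda$ is empty.

At an internal node $W$, take the transversal of $\Lambda(W'')$. It lies in $U_{W''}$, so after dropping at most $d_W$ choices it is independent modulo $U_{W'}$. By (P2) and Lemma 4.3(1), we can use Lemma 4.2 to extend it to $\Sigma(W')$. The number $D_W$ of missing choices is at most $d_W$ plus the number of pieces with bottom $W$.

The transversal of $\Lambda(W')$ lies in $U_{W'}$. Its union with the new transversal is therefore independent modulo $C_{s-1}\cap C_s$. By (P3), this union restricts to a transversal of $\Lambda(W)$.

A piece changes its choice only during a repair. We have $\sum_WD_W=O(m/\varepsilon)$ and $\sum_W|\Sigma(W')|=O(m\log T/\varepsilon)$. Taking $K=2+\log T$ in Lemma 4.2 gives the bound. ∎

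When nothing is blocked, the upward pass is itself an instance with only $\log T$ times.

**Proposition 4.6.** *A $(1+3\varepsilon)$-spread instance with $C_t=0$ for all $t$ has a solution of cost $O(\varepsilon^{-3}m\log\log\log T)$.*

*Proof.* We build a new instance whose items are the left pieces.

*The space.* Let $N_W$ be a complement of $U_{W'}+U_{W''}$ in $U_W$. Starting from $0$ at the leaves, form the external direct sums
$$\tilde U_W=\tilde U_{W'}\oplus\tilde U_{W''}\oplus N_W .$$
The new space is $\tilde U_{\rm root}$. The summation map $\pi$ sends $\tilde U_W$ onto $U_W$. Let $K_W$ be its kernel on $\tilde U_W$, and put
$$\hat K_W=K_{W'}\oplus\{u\in\tilde U_{W''}:\pi(u)\in X_W\}.$$
Both $K_W$ and $\hat K_W$ contain $K_{W'}\oplus K_{W''}$ with codimension $d_W$. Moreover,
$$\tilde U_W/\hat K_W\ \cong\ U_{W'}\oplus(U_{W''}/X_W)\oplus N_W\ \cong\ U_{W'}\oplus(U_W/U_{W'}).\tag{4.1}$$

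*The times.* There is one time for each height $\ell=1,\dots,\log_2T$. Its blocked subspace is the direct sum of the $\hat K_W$ over the nodes of height $\ell$. A piece is alive from the height of its bottom to the height of its top.

The blocked subspace at time $1$ is $0$. Those at times $\ell-1$ and $\ell$ both contain every $K_Y$ of height $\ell-2$. Hence blocking contributes at most $2\sum_Wd_W$ to the size, and the new size is $O(m/\varepsilon)$.

*The options.* Consider a piece with bottom $W$. If it has at least two nodes, replace each option by a preimage in $\tilde U_{W''}$, which exists by (P4). Otherwise, replace each option by a vector in $\tilde U_{W''}\oplus N_W$ whose image equals the option modulo $U_{W'}$.

By (P3), the pieces alive at time $\ell$ are those in $\Lambda(W')\cup\Sigma(W')$, over the nodes $W$ of height $\ell$. Under (4.1), the pieces of $\Lambda(W')$ have their original options in the first summand. The pieces of $\Sigma(W')$ have their original options modulo $U_{W'}$ in the second summand. By (P1) and Lemma 4.3(1), the new instance is $(1+2\varepsilon)$-spread.

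A solution of the new instance gives a transversal of every $\Sigma(W')$ modulo $U_{W'}$, and its cost bounds the changes inside left pieces. Now apply Proposition 4.5. ∎

### 4.4 Setting the Parameters

*Proof of Theorem 4.1.* Assume that $1/\varepsilon$ is an integer. Choose a common denominator $k$ for all coordinates, with $\varepsilon k$ an integer. Refine the sequence so that each step changes one coordinate by $1/k$, with decreases before increases. This keeps the points in $P_M$ and preserves the movement.

For $j\in[k]$, the *slice* $(e,j)$ is *present* at time $t$ if $x^t_e\ge j/k$. Group the steps into batches with $\varepsilon k$ increases each, and group the batches into epochs of $r/\varepsilon$ batches each. The last batch and the last epoch may be shorter. A slice is *active* in a batch if it is present at some step of the batch.

Let $S$ be a set of slices active in one batch. Let $y_e$ be the number of slices of $e$ in $S$, divided by $k$. Then $y\in(1+\varepsilon)P_M$.

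A *segment* is a maximal run of batches, within one epoch, in which a given slice is active. A complete epoch contains $kr$ increases, and its end cuts at most $2kr$ runs. So there are at most $3k\operatorname{mov}(x)$ segments.

Represent $M$ by vectors $v_e\in\mathbb F^r$. Let $\Omega$ consist of the points of $[k]^N$, each repeated the same large number of times, and let $V=(\mathbb F^r)^\Omega$. We build one instance per epoch, with the batches as times. Each segment of a slice $(e,j)$ contributes $\mu$ identical items, with the following options.

- For part 1, the options are the copies of $v_e$ in all blocks $\omega\in\Omega$. Put $\gamma=1$.
- For part 2, the options are the copies of $v_e$ in the blocks with $\omega_e=j$. Put $\gamma=1-1/e$.

The options of $S$ span at least $\gamma|\Omega||S|/((1+\varepsilon)k)$ dimensions. For part 1 this is the rank constraint on the support of $y$. For part 2 it follows from (F1) applied to $y/(1+\varepsilon)$. So the instances are $(1+3\varepsilon)$-spread if
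$$\mu=\Big\lfloor\frac{\gamma|\Omega|}{(1+\varepsilon)(1+3\varepsilon)k}\Big\rfloor .$$
Solve them by Proposition 4.6.

Draw $\omega\in\Omega$ uniformly. Let $I^t$ contain $e$ if an item of a present slice of $e$ has chosen block $\omega$. This set is independent. Items of the same element choose different blocks, so
$$\Pr[e\in I^t]=\frac{\mu k}{|\Omega|}\,x^t_e\ge(1-5\varepsilon)\gamma\, x^t_e .$$
In part 2 we couple $\omega_e=\lceil ku_e\rceil$ with the thresholds, which gives $I^t\subseteq R^t$.

There are at most $3\mu k\operatorname{mov}(x)$ items. Each change of choice affects two blocks, and each step of the refined sequence adds or removes $\mu$ items. Since $\mu k\le|\Omega|$, the expected recourse is $O(\varepsilon^{-3}\log\log\log(r/\varepsilon))\operatorname{mov}(x)$. Rescaling $\varepsilon$ finishes the proof. ∎

## 5 Optimal Competitive Recourse

A *$p$-matchoid* on $N$ is given by matroids $M_j$ on sets $N_j\subseteq N$, where each element belongs to at most $p$ of the sets. A set is feasible if its intersection with each $N_j$ is independent in $M_j$. We may assume that each element belongs to at least one $N_j$, and that $n=|N|\ge2$.

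Update $t$ reveals a set $A^t\subseteq N$, a nonnegative monotone submodular function $f^t$, and a target $V^t$ that some feasible subset of $A^t$ reaches. The adversary is oblivious. Let $\mathrm{OPT}$ be the least recourse of a sequence of feasible sets $O^t\subseteq A^t$ with $f^t(O^t)\ge V^t$. In [FKLS26], $V^t$ is $\beta$ times the current optimum value.

**Theorem 5.1.** *For every $\varepsilon\in(0,1)$ there is an online algorithm that maintains feasible sets $I^t\subseteq A^t$ with the following guarantees.*

1. *For all $t$, $\mathbb Ef^t(I^t)\ge\frac{1-\varepsilon}{p+1}V^t$. If $f^t$ is linear, then $\mathbb Ef^t(I^t)\ge\frac{1-\varepsilon}{p}V^t$.*
2. *$\sum_t\mathbb E|I^t\triangle I^{t-1}|\le O(p\,\varepsilon^{-2}\log(pn))\cdot\mathrm{OPT}$.*

We assume $\varepsilon\le1/8$ and prove the theorem with $1-7\varepsilon$ in place of $1-\varepsilon$.

### 5.1 Clocks for One Matroid

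Draw independent exponential variables $\xi_e$ of mean one. These are the only random choices of the algorithm. Let $\eta=\varepsilon/(2pn)$.

Fix a matroid $M$ on at most $n$ elements and a vector $\theta$ of *heights*. Element $e$ has rate $\lambda_e=\eta\exp(\theta_e)$ and arrives at time $\xi_e/\lambda_e$. Run the greedy algorithm on the arrivals before time $1$, in order of arrival. Let $G(\theta)$ be the result, and let $x_e(\theta)=\Pr[e\in G(\theta)]$.

Let $\sigma_e$ be the first time at which the other arrivals span $e$, capped at $1$. Let $\tau_e=\min\{\sigma_e,\xi_e/\lambda_e\}$. Almost surely, $e\in G(\theta)$ exactly when $\xi_e<\lambda_e\sigma_e$. Hence
$$x_e=\mathbb E[1-\exp(-\lambda_e\sigma_e)]=\lambda_e\,\mathbb E\tau_e .\tag{5.1}$$

Almost surely, $G(\theta)$ is also the unique maximum-weight independent set for the weights $\ln(\lambda_e/\xi_e)$. Let $\Psi(\theta)$ be its expected weight. Differentiating under the expectation gives $\nabla\Psi=x$.

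**Lemma 5.2** (Stability). *If $\|d\|_\infty\le\varepsilon/2$, then $e^{-\varepsilon}x(\theta)\le x(\theta+d)\le e^{\varepsilon}x(\theta)$, and*
$$\mathbb E|G(\theta+d)\triangle G(\theta)|\le3\sum_ex_e(\theta)|d_e| .$$

*Proof.* Every rate and every arrival time changes by a factor of at most $e^{\varepsilon/2}$. So $\lambda_e\sigma_e$ changes by a factor of at most $e^\varepsilon$. The first claim follows from (5.1), because $1-\exp(-u)$ is increasing, concave, and zero at $u=0$.

For the second claim, change the coordinates one at a time. Changing $\theta_e$ alters $G$ only if it alters the membership of $e$, and then at most one other element changes. That membership is monotone in $\theta_e$, so it changes with probability equal to the change in $x_e$. By (5.1),
$$\partial x_e/\partial\theta_e=\mathbb E[\lambda_e\sigma_e\exp(-\lambda_e\sigma_e)]\le x_e .$$
By the first claim, the probability is at most $e^\varepsilon x_e(\theta)|d_e|$. Finally, $2e^\varepsilon\le3$. ∎

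The next lemma is the source of the single logarithm.

**Lemma 5.3** (Heights). *If $x(\theta)\in(1-\varepsilon)P_M$, then $\lambda_e\le(4n^2)^{2/\varepsilon}$ for every $e$.*

*Proof.* Fix $s<1$. The set $\{e:\tau_e\le s\}$ is the span of the arrivals up to time $s$. Its rank is the number of elements accepted by then. Element $e$ is accepted by time $s$ with probability $\lambda_e\mathbb E\min\{\tau_e,s\}$. Apply the hypothesis to this set and take expectations:
$$\sum_ex_e\Pr[\tau_e\le s]\le(1-\varepsilon)\sum_e\lambda_e\,\mathbb E\min\{\tau_e,s\}.$$
Let $\alpha=\varepsilon/2$. Multiply by $\alpha s^{-\alpha-1}$ and integrate over $(0,1)$ to get
$$\sum_ex_e\big(\mathbb E\tau_e^{-\alpha}-1\big)\le(1-\varepsilon)\sum_e\Big(\frac{\lambda_e\mathbb E\tau_e^{1-\alpha}}{1-\alpha}-x_e\Big).$$
Write $\bar\tau_e=\mathbb E\tau_e$. By Jensen's inequality, $\mathbb E\tau_e^{-\alpha}\ge\bar\tau_e^{-\alpha}$ and $\lambda_e\mathbb E\tau_e^{1-\alpha}\le x_e\bar\tau_e^{-\alpha}$. Therefore
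$$\frac{\varepsilon-\alpha}{1-\alpha}\sum_ex_e\bar\tau_e^{-\alpha}\le\varepsilon\sum_ex_e,\qquad\text{and so}\qquad\sum_e\lambda_e\bar\tau_e^{1-\alpha}\le2n .$$

Let $e$ have the largest rate $\lambda$, and assume $\lambda\ge1$. No element is spanned before the first arrival, which has rate at most $n\lambda$. Hence $\bar\tau_e\ge1/(2n\lambda)$. It follows that $2n\ge\lambda(2n\lambda)^{\alpha-1}\ge\lambda^\alpha/(2n)$. ∎

The third lemma is the standard comparison of a "new better than used" lifetime with an exponential one [BP75].

**Lemma 5.4** (Survival). *Let $Q(u)=\Pr[\lambda_e\tau_e>u]$. For every bounded nonincreasing function $h\ge0$,*
$$\int_0^\infty Q(u)h(u)\,du\ge\int_0^\infty\exp(-u/x_e)\,h(u)\,du .$$

*Proof.* View each arrival as the first point of a Poisson process. If the points in $[0,s+s']$ do not span $e$, then neither do those in $[0,s]$ nor those in $(s,s+s']$. The last two events are independent, so $Q(u+u')\le Q(u)Q(u')$. The cap at time $1$ preserves this inequality.

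Let $\bar Q(u)=\int_u^\infty Q$. By (5.1), $\bar Q(0)=x_e$. Integrating the inequality over $u'$ gives $\bar Q(u)\le x_eQ(u)$, and hence $\bar Q(u)\le x_e\exp(-u/x_e)$. This proves the lemma when $h$ is the indicator of an initial interval. Every admissible $h$ is a mixture of such indicators. ∎

### 5.2 Approximation

We keep a height vector $\theta^j\ge0$ for each matroid $M_j$, and all matroids use the same variables $\xi_e$. Write $G^j$, $x^j$, and $\Psi_j$ for the objects defined above. Put
$$y_e=\min_{j:\,e\in N_j}x^j_e,\qquad G=\{e:e\in G^j\text{ whenever }e\in N_j\},\qquad I=\{e\in G:\xi_e>\eta\}.$$
The output is $I$. It is feasible, and it contains no element whose heights are zero.

Fix an update with $V^t>0$. We define a normalized objective $f$, weights $w$, and a test.

- **Linear case.** Let $w_e=\min\{1,f^t(\{e\})/V^t\}$ for $e\in A^t$, and $w_e=0$ otherwise. Let $f(S)=w(S)$. The update is *satisfied* if $\langle w,y\rangle\ge1-6\varepsilon$.
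- **Submodular case.** Let $f(S)=\min\{1,f^t(S\cap A^t)/V^t\}$ and $R_s=\{e:\xi_e<sy_e\}$. For an independent exponential time $s$ of rate $p$, let $a=\mathbb Ef(R_s)$ and $w_e=\mathbb Ef(e\mid R_s)$. The update is *satisfied* if $a\ge(1-6\varepsilon)/(p+1)$.

In both cases $0\le w\le1$, and $w$ vanishes outside $A^t$. An update with $V^t=0$ is always satisfied.

**Lemma 5.5.** *If the update is satisfied, then $\mathbb Ef^t(I)\ge\frac{1-7\varepsilon}{p}V^t$ in the linear case, and $\mathbb Ef^t(I)\ge\frac{1-7\varepsilon}{p+1}V^t$ in the submodular case. If it is not satisfied, then*
$$w(O^t)\ge1/2\qquad\text{and}\qquad\langle w,y\rangle\le(1-6\varepsilon)\,w(O^t).$$

*Proof.* We first show that in both cases
$$\mathbb Ef(G)\ge f(\emptyset)+\langle w,y\rangle/p .\tag{5.2}$$
Order the elements by $\xi_e/y_e$. By submodularity,
$$f(G)\ge f(\emptyset)+\sum_{e\in G}f(e\mid R_{\xi_e/y_e}).$$

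Fix $e$ and condition on $\xi_e=u$. The indicators of the events $\lambda^j_e\sigma^j_e>u$ are nondecreasing in the other variables, and so is $f(e\mid R_{u/y_e}\setminus\{e\})$. Let $h(s)=\mathbb Ef(e\mid R_s\setminus\{e\})$, which is nonincreasing in $s$. By (F2), the expected contribution of $e$ is at least
$$\int_0^\infty\exp(-u)\prod_{j:\,e\in N_j}\Pr[\lambda^j_e\sigma^j_e>u]\;h(u/y_e)\,du\ \ge\ \int_0^\infty\prod_{j:\,e\in N_j}\Pr[\lambda^j_e\tau^j_e>u]\;h(u/y_e)\,du .$$
Here we used $\Pr[\lambda^j_e\tau^j_e>u]=\exp(-u)\Pr[\lambda^j_e\sigma^j_e>u]$.

Apply Lemma 5.4 to the factors one at a time, and use $x^j_e\ge y_e$. The contribution is at least
$$y_e\int_0^\infty\exp(-ps)\,h(s)\,ds\ge y_ew_e/p .$$
This proves (5.2).

In the submodular case, $\frac{d}{ds}\mathbb Ef(R_s)=\sum_ey_e\mathbb Ef(e\mid R_s)$ for each fixed $s$. Integration by parts gives $\langle w,y\rangle=p(a-f(\emptyset))$. So (5.2) says that $\mathbb Ef(G)\ge a$.

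Passing from $G$ to $I$ loses at most $n\eta\le\varepsilon/(p+1)$ in expectation. Since $f^t(I)\ge V^tf(I)$, the claims for a satisfied update follow.

Now suppose the update is not satisfied. In the linear case $w(O^t)\ge1$, which suffices. In the submodular case, $1=f(O^t)\le a+w(O^t)$, so $w(O^t)\ge p/(p+1)$. Also $\langle w,y\rangle\le pa\le(1-6\varepsilon)\,p/(p+1)$. ∎

### 5.3 The Algorithm

All heights start at zero. On update $t$, the algorithm repeats the first applicable step below. When no step applies, it outputs $I$.

1. **Clear.** If $\theta^j_e>0$ for some $e\notin A^t$, decrease it by $\min\{\theta^j_e,\varepsilon/2\}$.
2. **Lower.** If $x^j(S)>(1-\varepsilon)\operatorname{rank}_j(S)$ for some $j$ and $S\subseteq N_j$, let $S'=\{e\in S:\theta^j_e\ge\varepsilon/2\}$. Decrease $\theta^j_e$ by $\varepsilon/2$ for each $e\in S'$.
3. **Raise.** If the update is not satisfied, choose for each $e$ one index $j$ with $x^j_e=y_e$. Increase $\theta^j_e$ by $\varepsilon w_e/2$.

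The steps use only expectations, so the heights do not depend on the realized $\xi$. Heights increase only when every $x^j$ lies in $(1-\varepsilon)P_{M_j}$. By Lemma 5.3, they never exceed
$$H=\ln(1/\eta)+\frac2\varepsilon\ln(4n^2)+1=O(\varepsilon^{-1}\log(pn)).$$

### 5.4 Recourse

Fix an optimal offline sequence, and let $O$ be its current set. At update $t$, we let $O$ move to $O^t$ before the algorithm acts. Define
$$\Phi=\sum_j\Big(\Psi_j(\theta^j)-\Psi_j(0)-(1-2\varepsilon)^2\,\theta^j(O\cap N_j)\Big).$$
Each $\Psi_j$ is nondecreasing, so $\Phi\ge-pH|O|$.

Suppose a step changes each $\theta^j$ by $d^j$. Its *length* is $L=\sum_{j,e}x^j_e|d^j_e|$, with the marginals taken before the step. By Lemma 5.2, the step changes $I$ by at most $3L$ elements in expectation.

**Lemma 5.6.** *Every step decreases $\Phi$ by at least $\varepsilon L$. Every Lower or Raise step decreases it by at least $\varepsilon^2/4$.*

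*Proof.* We use $\nabla\Psi_j=x^j$ and Lemma 5.2. A Clear or Lower step decreases $\sum_j\Psi_j$ by at least $(1-\varepsilon)L$. A Raise step increases it by at most $e^\varepsilon L$.

*Clear.* The element is not in $O$, so $\Delta\Phi\le-(1-\varepsilon)L\le-\varepsilon L$.

*Lower.* Each $e\in S\setminus S'$ has $x^j_e\le\lambda^j_e\le2\eta$. These elements carry total mass at most $\varepsilon\le\varepsilon\operatorname{rank}_j(S)$. Hence
$$x^j(S')\ge(1-2\varepsilon)\operatorname{rank}_j(S)\ge(1-2\varepsilon)|O\cap S'| .$$
We have $L=\frac\varepsilon2x^j(S')\ge\varepsilon/4$, and
$$\Delta\Phi\le-(1-\varepsilon)L+(1-2\varepsilon)L=-\varepsilon L .$$

*Raise.* Let $B=\frac\varepsilon2w(O)$. By Lemma 5.5, $B\ge\varepsilon/4$ and $L=\frac\varepsilon2\langle w,y\rangle\le(1-6\varepsilon)B$. Therefore
$$\Delta\Phi\le e^\varepsilon(1-6\varepsilon)B-(1-2\varepsilon)^2B\le(1-5\varepsilon)B-(1-4\varepsilon)B=-\varepsilon B .$$
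Both claims follow, since $B\ge L$ and $B\ge\varepsilon/4$. ∎

*Proof of Theorem 5.1.* Each update has finitely many Clear steps, because Raise steps do not affect elements outside $A^t$. It has finitely many other steps by Lemma 5.6 and the lower bound on $\Phi$. When no step applies, $I\subseteq A^t$ and the update is satisfied. Lemma 5.5 then gives the approximation guarantee.

The potential starts at $0$. An insertion into $O$ does not increase it, and a removal from $O$ increases it by at most $pH$. It ends at no less than $-pH|O^T|$. The number of removals plus $|O^T|$ equals the number of insertions, which is at most $\mathrm{OPT}$. By Lemma 5.6, the lengths of all steps satisfy
$$\varepsilon\sum L\le pH\cdot\mathrm{OPT}.$$
The expected recourse is at most $3\sum L=O(p\,\varepsilon^{-2}\log(pn))\cdot\mathrm{OPT}$. ∎

## References

- [AAZ20] G. Anegg, H. Angelidakis, R. Zenklusen. Simpler and stronger approaches for non-uniform hypergraph matching and the Füredi, Kahn, and Seymour conjecture. arXiv:2009.00697.
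- [AHM26] N. Anari, A. Haqi, E. Ma. On rounding on the hypersimplex. arXiv:2606.00996.
- [ALST14] J. Abernethy, C. Lee, A. Sinha, A. Tewari. Online linear optimization via smoothing. COLT 2014.
- [BBLS23] S. Bhattacharya, N. Buchbinder, R. Levin, T. Saranurak. Chasing positive bodies. FOCS 2023.
- [BCNS16] N. Buchbinder, S. Chen, J. Naor, O. Shamir. Unified algorithms for online learning and competitive analysis. *Mathematics of Operations Research*, 2016.
- [BNW25] N. Buchbinder, J. Naor, D. Wajc. Chasing submodular objectives, and submodular maximization via cutting planes. arXiv:2511.13605.
- [BP75] R. Barlow, F. Proschan. *Statistical Theory of Reliability and Life Testing*. 1975.
- [CC26] T. Cesari, R. Colomboni. Sharp normalized covariance bounds and constant-stretch correlated sampling on the hypersimplex. arXiv:2607.13990.
- [CVZ14] C. Chekuri, J. Vondrák, R. Zenklusen. Submodular function maximization via the multilinear relaxation and contention resolution schemes. *SIAM Journal on Computing*, 2014.
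- [DENS26] G. Marques Domingues, D. Erman, M. H. Nguyen, S. Solomon. Dynamic edge orientation in iterated logarithmic time. arXiv:2612.13679.
- [Dhu26] L. Dhulipala. Dynamic graph orientation in $O(\log\log n)$ amortized time. arXiv:2612.09982.
- [FKLS26] M. Feldman, G. Kehne, R. Levin, S. Sarkar. Dynamic contention resolution schemes. arXiv:2609.21993.
- [FNW78] M. Fisher, G. Nemhauser, L. Wolsey. An analysis of approximations for maximizing submodular set functions II. *Mathematical Programming Study*, 1978.
- [GTW14] A. Gupta, K. Talwar, U. Wieder. Changing bases: multistage optimization for matroids and matchings. ICALP 2014.
- [Har60] T. E. Harris. A lower bound for the critical probability in a certain percolation process. *Proceedings of the Cambridge Philosophical Society*, 1960.
- [HW26] S. Hiken, N. Wein. Dynamic edge orientation on low-arboricity graphs: breaking the $\log n$ barrier. arXiv:2611.10161.
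- [KV05] A. Kalai, S. Vempala. Efficient algorithms for online decision problems. *Journal of Computer and System Sciences*, 2005.
- [NRS+25] J. Naor, N. Raju, A. Shetty, A. Srinivasan, R. Valieva, D. Wajc. Dimension-free correlated sampling for the hypersimplex. arXiv:2511.13573.
- [Sch03] A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency*. Springer, 2003.
- [Von07] J. Vondrák. *Submodularity in Combinatorial Optimization*. PhD thesis, Charles University, 2007.
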